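# Strange Attractors and Uniform Scrambling in the Fiber-Based Nonlinear Polarization Scrambler

Claude

*Autonomous unpublished manuscript*

*Abstract*— We prove that an optical fiber closed by an amplified reflective loop generates polarization chaos, a property so far supported by simulations and experiments. The propagation equations are reduced exactly to a delay equation. For every large enough gain and small enough loss, we show that suitable settings produce a strange attractor. We also find the sharp attraction threshold at high gain and low loss, which is 2/π times the accepted estimate, and a loop setting that is stable at every gain in a lossless fiber. Finally, we construct cascades of scramblers whose output has positive entropy and is distributed over the Poincaré sphere as uniformly as desired.

## I. Introduction

A signal that interacts in a fiber with its own backward replica can have its state of polarization (SOP) either stabilized [2] or scrambled [3], depending on the loop gain $g$. Guasoni, Bony, Gilles, Picozzi and Fatome [1] described the passage between these behaviors. They estimated that the output settles to a fixed SOP below

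$$g_A=\frac{9\pi}{16\,\gamma L P_S(L)},$$

and reported chaos for every loop setting above $g_C\approx(5\text{–}10)\,g_A$. The first threshold rests on a stability rule for non-oscillatory states [5], and the second on simulations. The chaos was later used for random bit generation [4]. Stability has also been analyzed for an externally injected pump [6], where there is no feedback. To our knowledge, no proof of chaos exists for this device.

Here we give one, for the full propagation equations. We follow the idea of Arneodo *et al.* [7], made rigorous in [8], [9], that chaos arises near an equilibrium with a triple zero eigenvalue. It has been applied to Ginzburg–Landau equations [10] and to delay equations [11]. Our contribution is to bring the scrambler within its reach and to locate such an equilibrium with *all other modes damped*, so that the chaos is attracting.

Section II introduces the model. Section III derives the delay equation and the thresholds, and Section IV proves the existence of strange attractors. Section V describes an exactly solvable regime with zero degree of polarization (DOP), which is used in Section VI to build the cascade. No simulation is involved: the decimal numbers below are values of elementary functions.

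## II. Principle of Operation

The forward and backward Stokes vectors obey [1]

$$c^{-1}\partial_tS+\partial_zS=S\times DJ-\alpha S,\qquad c^{-1}\partial_tJ-\partial_zJ=J\times DS-\alpha J. \tag{1}$$

Here $D=\kappa Q$, with $\kappa=8\gamma/9$ and $Q=\mathrm{diag}(-1,1,-1)$. The input $S(0,t)$ is constant, with SOP $s_0$. The loop imposes $J(L,t)=gRS(L,t)$, where $R$ is the rotation set by the polarization controller.

After one round trip the powers no longer depend on time. We measure $z$ in units of $L$ and $t$ in units of $L/c$, and put

$$s=\frac{S}{|S|},\quad k=\frac{QJ}{|J|},\quad \mathcal R=QR,\quad \varepsilon=\frac1g,\quad \ell=\alpha L,\quad \lambda=\kappa LgP_S(L)=\frac{\pi g}{2g_A}.$$

Since $Q$ is a rotation, Eq. (1) becomes, with $\partial_\pm=\partial_t\pm\partial_z$,

$$\partial_+s=A\,s\times k,\qquad \partial_-k=B\,k\times s,\qquad s(0,t)=s_0,\qquad k(1,t)=\mathcal R\,s(1,t), \tag{2}$$

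where $A=\lambda e^{-\ell(1-z)}$ and $B=\varepsilon\lambda e^{\ell(1-z)}$. At fixed gain, $\lambda$ is set by the input power.

We write $x(t)=s(1,t)$ for the output SOP, and $\mathrm{Rot}(n,\theta)$ for the rotation of angle $\theta$ about $n$. Solutions are continuous, and states are compared in the supremum norm. We call $\varepsilon=\ell=0$ the *ideal limit*.

## III. Theoretical Modeling

### A. An exact delay equation

Let $x_t\in C([-2,0],\mathbb R^3)$ denote the output during the last round trip. Given any $\phi$ in this space, solve the differential equations in (2) *in the variable $z$*, starting from $s=\phi$ and $k=\mathcal R\phi$ at $z=1$. This is a Volterra problem on the triangle with vertices $(1,-2)$, $(1,0)$ and $(0,-1)$. The lengths of $s$ and $k$ are conserved along their characteristics, so the solution exists on the whole triangle. It depends smoothly on $\phi$ and on all parameters, including at the ideal limit.

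Let $\Sigma(\phi)=s(0,-1)$. Along the upper edge of the triangle, the equation $\partial_+v=Av\times k$ carries vectors from position $z$ to the exit by a rotation $W_z(\phi)$. With $W=W_0$ we have $\phi(0)=W(\phi)\Sigma(\phi)$. Problem (2) is equivalent to

$$\Sigma(x_t)=s_0. \tag{3}$$

In particular, *the output determines the input*.

To differentiate $W(x_t)$, let $v$ solve $\partial_+v=Av\times k$ with a constant value $v_0$ at $z=0$. Then

$$\partial_+(\partial_-v)=A\,\partial_-v\times k+v\times(AB\,k\times s-A'k).$$

Using $2\partial_t=\partial_++\partial_-$ at both ends of the edge gives

$$2\dot Wv_0=(Av\times k)_{z=1}-W(Av\times k)_{z=0}+\int_0^1W_z\big[v\times(AB\,k\times s-A'k)\big]dz.$$

No derivative of $x$ appears on the right. Hence $\dot W=V(x_t)$ for a smooth functional $V$, and by approximation this holds for every continuous $x$. The output therefore solves the retarded equation

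$$\dot x=V(x_t)\Sigma(x_t)-W(x_t)\big[\Sigma(x_t)-s_0\big]. \tag{4}$$

The last term vanishes on physical solutions. We include it because it makes Eq. (4) equivalent to

$$\Big(\frac{d}{dt}+1\Big)\big[\Sigma(x_t)-s_0\big]=0. \tag{5}$$

Thus Eq. (3) defines an attracting invariant set, and every solution of Eq. (4) that is bounded for all times is physical. The spectrum of an equilibrium is that of the fiber problem, together with the eigenvalue $-1$.

### B. Stationary states in the ideal limit

In this limit $k(z,t)=\mathcal Rx(t-1+z)$. A constant output $x$, with $k=\mathcal Rx$, corresponds to the input $\Sigma(x)=\mathrm{Rot}(k,\lambda)x$. Write $\mathcal R=\mathrm{Rot}(n,\theta)$ and

$$\zeta=n\cdot x,\qquad w=w_1+iw_2=\cos\tfrac\theta2+i\zeta\sin\tfrac\theta2,\qquad \eta=x\cdot k=2|w|^2-1.$$

Rodrigues' formula gives $n\cdot\Sigma(x)=\sigma(\zeta)$, where

$$\sigma(\zeta)=\zeta-(1-\zeta^2)\big[(1-\cos\lambda)(1-\cos\theta)\zeta+\sin\lambda\sin\theta\big]. \tag{6}$$

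A small perturbation $\xi\perp x$ of the output obeys

$$\xi(t)=\lambda\,x\times\int_0^1\mathrm{Rot}(k,-\lambda u)\,\mathcal R\,\xi(t-2u)\,du. \tag{7}$$

Apply $\mathcal R$, and identify $k^\perp$ with $\mathbb C$ so that $k\times$ is multiplication by $i$. By the quaternion formula for $\mathcal R$, the map $v\mapsto k\times\mathcal Rv$ becomes $v\mapsto iw^2v+w'\bar v$ with $|w'|=1-|w|^2$. Its determinant is $\eta$. Solutions proportional to $e^{pt}$ therefore correspond to the zeros of

$$\Delta(p)=1-iw^2F_++i\bar w^2F_-+\eta F_+F_-,\qquad F_\pm=\lambda\int_0^1e^{-(2p\pm i\lambda)u}du. \tag{8}$$

The characteristic function of Eq. (4) is $(p+1)^3\Delta(p)$.

### C. Thresholds

**Proposition 1.** *Let $\bar A=\int_0^1A\,dz$ and $\bar B=\int_0^1B\,dz$.*

*(a) If $\bar A(1+\bar B)<1$, all solutions converge exponentially to one stationary state, for every $R$ and $s_0$.*

*(b) If $\lambda>1$ and $\varepsilon,\ell$ are small enough, some $R$ gives an unstable stationary state.*

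*(c) If $\ell=0$ and $\mathcal R=\mathrm{Rot}(s_0,\pi/2)$, the state $s=k=s_0$ is exponentially stable at every gain and power.*

*Proof.* (a) For two solutions, $|s-\tilde s|$ grows along forward characteristics at a rate at most $A|k-\tilde k|$. Likewise $|k-\tilde k|$ grows along backward characteristics at a rate at most $B|s-\tilde s|$. So $|s-\tilde s|$ at time $t$ is at most $\bar A(1+\bar B)$ times its supremum over the fiber during $[t-2,t]$. Any two solutions thus converge to each other. Comparing a solution with its time shifts shows that it has a stationary limit.

(b) Take $\mathcal R=\mathrm{Rot}(s_0,-\pi/2)$ and $x=s_0$. Then $\Delta=(1-F_+)(1-F_-)$. At $p=r-i\lambda/2$ we have $F_+=\lambda\int_0^1e^{-2ru}du$, which equals 1 for some $r>0$. This zero persists for small $\varepsilon,\ell$.

(c) Transverse perturbations, written as complex numbers, satisfy

$$\partial_+\delta s=iA(\delta k-\delta s),\qquad \partial_-\delta k=iB(\delta s-\delta k),$$

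with $\delta s(0)=0$ and $\delta k(1)=i\,\delta s(1)$. Put $q=2p+i(A+B)$ and $\Theta^2=q^2/4+AB$. The eigenvalue equation is

$$\Theta\coth\Theta+q/2+A=0.$$

Since $\Theta\coth\Theta=1+2\sum_{j\ge1}\Theta^2/(\Theta^2+\pi^2j^2)$, its imaginary part has the sign of $\mathrm{Re}\,q\,\mathrm{Im}\,q$. A root with $\mathrm{Re}\,q\ge0$ must therefore be real. For real $q\geq0$ the left side is positive. ∎

By (a) and (b), the setting-independent attraction threshold tends to $\lambda=1$ in the ideal limit. This is $g=(2/\pi)g_A$. By (c), no gain forces chaos for all settings and initial states of a lossless fiber. A proof of chaos has to select the setting.

## IV. Chaotic Regime

By a *strange attractor* we mean a compact invariant set that attracts a nonempty open set of initial states and contains a dense orbit with a positive Lyapunov exponent.

**Theorem 1.** *There are $g_0,\ell_0>0$ with the following property. For every $g\ge g_0$, every $\alpha L\in[0,\ell_0]$ and every input SOP, there is a smooth curve of settings (input power and $R$) along which Eq. (1) has a strange attractor for a parameter set of positive measure. These attractors contain horseshoes, which persist on an open set of settings.*

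*As $g\to\infty$ and $\alpha L\to0$, the curve can be chosen so that $\lambda\to\lambda_*$, where $3.7<\lambda_*<3.8$. This corresponds to $g\approx2.4\,g_A$.*

### A. A triple zero with stable remaining spectrum

We use $h=\lambda/2$ and $w$, with $|w|<1$, as three real parameters. They determine $\mathcal R$ and $x$ up to a common rotation, and we define the input by $s_0=\Sigma(x)$. Since Eq. (2) is covariant under rotations, any prescribed input can be recovered afterwards.

**Lemma 1.** *In the ideal limit there is a point $(h_*,w_*)$, with $1.85<h_*<1.9$ and $|w_*|<1$, at which:*

*(i) $\Delta(0)=\Delta'(0)=\Delta''(0)=0$, and these three quantities are local coordinates on the parameter space;*

*(ii) the zero $p=0$ has order exactly three and a single eigenvector, and all other zeros have negative real part;*

*(iii) the map $x\mapsto\Sigma(x)$ has a nondegenerate fold.*

*Proof of (i).* Put $b=b_1+ib_2=iw^2e^{-ih}$ and $G(p)=2h\,\mathrm{sinc}(h-ip)$, where $\mathrm{sinc}\,u=\sin u/u$. Then

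$$E(p):=e^p\Delta(p)=e^p-bG(p)-\bar bG(-p)+\eta e^{-p}G(p)G(-p),\qquad 2|b|=1+\eta. \tag{9}$$

Let $G_0=2\sin h$, $\rho=1/h-\cot h$ and $m=\eta G_0^2$. The expansion of $G$ is

$$G(p)=G_0\big[1+i\rho p+(\tfrac12-\rho/h)p^2+\dots\big].$$

The first three Taylor coefficients of $E$ vanish exactly when

$$2b_1G_0=1+m,\qquad 2b_2G_0\rho=m-1,\qquad m=-\frac{\rho}{hd},\quad\text{where } d=1-\rho\cot h. \tag{10}$$

The constraint in Eq. (9) then reads

$$H(h):=(1+m)^2+\frac{(1-m)^2}{\rho^2}-\Big(G_0+\frac m{G_0}\Big)^2=0.$$

The endpoint values are:

| $h$ | $-\cot h$ | $\rho$ | $m$ | $H$ |
|---|---|---|---|---|
| 1.85 | 0.2867 | 0.8272 | −0.3614 | +0.108 |
| 1.90 | 0.3416 | 0.8680 | −0.3523 | −0.065 |

On this interval,

$$\rho'=1+\cot^2h-h^{-2}\in(0.789,0.841),\qquad d\in(1.237,1.297),\qquad d'\in(1.12,1.26).$$

Thus $m'/m=\rho'/\rho-1/h-d'/d$ lies in $(-0.66,-0.37)$, and $0<m'<0.24$. The derivatives of the three terms of $H$, signs included, are less than $0.32$, $-4.4$ and $2.5$. Hence $H'<0$, and $H$ has a simple root $h_*$.

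For fixed $h$, the three Taylor coefficients are invertible affine functions of $(b_1,b_2,\eta)$. So $H'(h_*)\neq0$ says that these coefficients and the constraint have a nonzero Jacobian in $(h,b_1,b_2,\eta)$. This proves (i).

For later use, write $b=|b|e^{-i\chi}$, so that $\tan\chi=(1-m)/[\rho(1+m)]$. Choose $w$ with argument $(h-\chi-\pi/2)/2$. The bounds above give

$$-0.101<\eta<-0.095,\qquad 1.17<\chi<1.21,\qquad w_1>0,\qquad w_2<-0.27. \tag{11}$$

*Proof of (ii).* Let $f_\pm=\mathrm{sinc}(h\pm\omega)$. Since $\eta$ and $b_2$ are negative,

$$\mathrm{Im}\,E(i\omega)=(1+4h^2|\eta|f_+f_-)\sin\omega-4h|b_2|\int_0^1\sin(hu)\sin(\omega u)\,du.$$

For $0<\omega\le\pi$ we have $f_+f_-\le\mathrm{sinc}^2h$. If $h+\omega<\pi$, this follows from the concavity of $\log\mathrm{sinc}$ on $(-\pi,\pi)$. Otherwise $f_+\le0<f_-$. Moreover, $E'(0)=0$ means that

$$1+4h^2|\eta|\,\mathrm{sinc}^2h=4h|b_2|\int_0^1u\sin(hu)\,du.$$

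Consequently

$$\mathrm{Im}\,E(i\omega)\le-4h|b_2|\int_0^1\sin(hu)\,[\sin(\omega u)-u\sin\omega]\,du<0,\qquad 0<\omega\le\pi. \tag{12}$$

Near $\omega=0$ this upper bound is a negative multiple of $\omega^3$ to leading order. Hence $E'''(0)>0$, and the zero is exactly triple.

For $\omega\ge\pi$ we use $2h|b|<1.72$, $4h^2|\eta|<1.46$, and

$$2\cos(\omega-\chi)\sin(\omega-h)\le1-\sin(h-\chi)\le1-\sin0.64.$$

Equation (9) gives

$$\mathrm{Re}\,\Delta(i\omega)\ge1-\frac{1.72(1-\sin0.64)}{2(\pi-1.9)}-\frac{1.72}{\pi+1.85}-\frac{1.46}{\pi^2-1.9^2}>0.1. \tag{13}$$

Now follow the argument of $\Delta(i\omega)$, starting from $3\pi/2$ at $\omega=0^+$. By Eq. (12), the argument of $E$ stays in $(\pi,2\pi)$ up to $\omega=\pi$. At that point the argument of $\Delta$ therefore lies in $(0,\pi)$. By Eq. (13) it then stays in $(-\pi/2,\pi/2)$, and it tends to 0.

So the argument of $\Delta(p)/p^3$ changes by $-3\pi/2$ along the positive imaginary axis. Since $\Delta\to1$ at infinity in the right half-plane, the argument principle shows that $\Delta(p)/p^3$ has no zero with $\mathrm{Re}\,p\ge0$.

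Two independent eigenvectors at $p=0$ would make $v\mapsto iw^2v+w'\bar v$ the inverse of a complex multiplication. This is impossible because $w'\ne0$.

*Proof of (iii).* We have $|\zeta|<1$ because $|w|<1$. Also $s_0\ne\pm n$. Otherwise $\eta=s_0\cdot k=\pm\zeta$, whereas $|\zeta|\ge|w_2|>|\eta|$ by Eq. (11).

Height and azimuth about $n$ are therefore regular coordinates at both $x$ and $s_0$. In these coordinates, $\Sigma$ maps the height $\zeta$ to $\sigma(\zeta)$ and shifts the azimuth by a function of $\zeta$. Its Jacobian $\sigma'$ vanishes because $\Delta(0)=0$. From Eq. (6),

$$\sigma''=8\sin h\,\sin\tfrac\theta2\,(3w_2\sin h+w_1\cos h).$$

Both terms in the parenthesis are negative, so $\sigma''\neq0$. ∎

For orientation, $\lambda_*\approx3.76$, and $\mathcal R$ is a rotation of about $105^\circ$ around an axis about $32^\circ$ from the input SOP.

### B. Proof of Theorem 1

Equation (4) is smooth in $(\varepsilon,\ell)$. By (i) and the implicit function theorem, the triple zero persists for all small $\varepsilon,\ell$. The other conclusions of Lemma 1 are open conditions and persist too. Fix such values of $\varepsilon$ and $\ell$.

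We use three published results.

- **Center manifold [12], [13].** Suppose that an equilibrium of a smooth retarded equation has three eigenvalues on the imaginary axis and all others to its left. For each finite $r$ there is a three-dimensional local center manifold that is $C^r$, also in the parameters. A neighborhood is continuously fibered over it by $C^1$ stable fibers. Solutions on the same fiber converge exponentially while they remain in this neighborhood.

- **Homoclinic loops [8], [9].** Consider
$$X'''=\beta X-X'+\nu X''-X^2/2. \tag{14}$$
This is the family of [9], translated to its saddle-focus $P_-$. It has a heteroclinic cycle at $(\beta,\nu)=(30\sqrt{11/19^3},0)$. A bifurcation curve of homoclinic loops to $X=0$ spirals into this point.

- **Hénon-like maps [14].** Any family of planar diffeomorphisms sufficiently $C^3$-close, in variables and parameter, to $(Z,y)\mapsto(M-Z^2,0)$ has a strange attractor for a set of positive measure of $M$ near 2. The attractor is the closure of the unstable manifold of a saddle fixed point.

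*Step 1: reduction to Eq. (14).* By (ii), the linear part on the center manifold can be put in companion form, with coordinates $(u_1,u_2,u_3)$. By (i), its characteristic polynomial can be prescribed to be

$$p^3-\delta\nu p^2+\delta^2p-\delta^3\beta$$

for all small $\delta>0$ and bounded $(\beta,\nu)$.

Let $a$ be the coefficient of $u_1^2$ in $\dot u_3$ at the triple zero. Up to a nonzero factor, it is the quadratic coefficient of the Lyapunov–Schmidt reduction of $\Sigma(x)=s_0$. Hence $a\ne0$ by (iii).

Set $u_j=-\delta^{j+2}X_j/(2a)$ and use the time $\delta t$. All other nonlinear terms become $O(\delta)$. Taking $r$ large, the reduced equations converge to Eq. (14) in $C^4$ on compact sets of variables and parameters.

*Step 2: a return map close to the parabola.* The rescaling below is classical (compare [15]). We give it because the center manifold is only finitely smooth, so we need a conclusion that survives $C^4$ perturbations.

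Write the eigenvalues of Eq. (14) at $X=0$ as $p_u>0$ and $p_u(-\varkappa\pm i\varpi)$. Their sum is $p_u(1-2\varkappa)=\nu$. The spiral of loops crosses $\nu=0$, so we can choose a loop with $\varkappa$ irrational and $1/2<\varkappa<1$.

Take an analytic parameter path $\tau$ along which this loop splits. By analyticity, the splitting $\mu(\tau)$ vanishes to some finite order $N$ at $\tau=0$.

There are no resonances at $\tau=0$. Sternberg's theorem with parameters [16] therefore gives coordinates of any prescribed finite smoothness in which, after a change of time unit,

$$\dot y=(-\varkappa+i\varpi)y,\qquad \dot Z=Z,\qquad y\in\mathbb C.$$

On a section where $y$ is real and near $y_+\ne0$, the return map for small $Z>0$ is

$$\bar y=y_++\Phi_1(Y,\tau),\qquad \bar Z=\mu(\tau)+\Phi_2(Y,\tau),\qquad Y=yZ^{\varkappa-i\varpi}.$$

Here $\Phi(0,\tau)=0$ and $D_Y\Phi$ is invertible. Thus

$$\Phi_2=CyZ^\varkappa\cos(\varpi\ln Z+\varphi)+O(Z^{2\varkappa}),\qquad C\ne0.$$

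In these estimates each $Z$-derivative costs a factor $Z^{-1}$, and each $\tau$-derivative at most a factor $|\ln Z|$.

By the implicit function theorem, the equations $\bar y=y$ and $\partial_Z\bar Z=0$ have solutions $(y_j(\tau),Z_j(\tau))$ with $Z_j\to0$. At these points $K_j=-\frac12\partial_Z^2\bar Z$ has size $Z_j^{\varkappa-2}$. The value of $\Phi_2$ has size $Z_j^\varkappa$, and its sign alternates with $j$. For at least every second large $j$, the quantity

$$M=K_j\big[\bar Z(y_j,Z_j)-Z_j\big]$$

therefore vanishes at some $\tau_j$ of size $Z_j^{\varkappa/N}$.

Near $\tau_j$, the derivative $\mu'$ has size $Z_j^\varkappa/|\tau_j|$. It dominates the other terms in the derivative of the bracket, which are $O(Z_j^\varkappa|\ln Z_j|)$. Thus $M$ can serve as the parameter, and bounded $M$ means $\tau-\tau_j=O(|\tau_j|Z_j^{2-2\varkappa})$.

Substitute $Z=Z_j+\hat Z/K_j$ and $y=y_j+Z_j^{3/2-\varkappa}\hat y$. Taylor's formula gives

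$$(\hat Z,\hat y)\mapsto(M-\hat Z^2,\,0)+O\big(Z_j^{\varkappa-1/2}+Z_j^{1-\varkappa}\big) \tag{15}$$

in $C^3$ on bounded sets of $(M,\hat Z,\hat y)$.

*Step 3: return to the fiber.* Fix $j$ so large that the map (15) lies well within the neighborhood required by [14]. Its return time is now bounded. For small $\delta$, the corresponding return map on the center manifold lies in the same neighborhood. It therefore has strange attractors for a set of positive measure of $M$.

For $M$ near 2 the saddle fixed point has transverse homoclinic orbits, which continue the noncritical homoclinic orbits of the parabola. They give a horseshoe inside the attractor, and horseshoes persist under all small changes of the parameters.

The attractor consists of solutions bounded for all times, so it is physical. Through the stable fibers, it attracts an open set of histories. It remains to check that this set contains physical histories.

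By Eq. (5), $D\Sigma$ vanishes on the center eigenspace. It is surjective because $\Delta\not\equiv0$, so it maps the stable eigenspace onto $\mathbb R^3$. Every nearby stable fiber therefore meets the set defined by Eq. (3). Finally, the output history depends continuously on the initial fields. The attractor thus attracts a nonempty open set of initial states of Eq. (1). ∎

## V. Scrambling Performances

The attractors of Theorem 1 are small and slow: their size is $O(\delta^3)$ and their time scale is of order $1/\delta$. Large and fast excursions are provided by a different setting.

**Proposition 2.** *In the ideal limit, let $\mathcal R=I$ and $\lambda=\pi/\sqrt2$. For every input SOP there is an orbitally exponentially stable solution whose output rotates uniformly on the great circle orthogonal to $s_0$. Its DOP is zero, and its speed in physical units is*

$$v=\tfrac49\,c\,\gamma\,gP_S(L). \tag{16}$$

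*Proof.* Take $s_0=e_3$. At the point $(z,t)$, rotate both fields about $e_3$ by the angle $-\lambda(t-1+z)/2$. Then

$$\partial_+\tilde s=\lambda\,\tilde s\times(\tilde k+e_3),\qquad \tilde k=\tilde x(t-1+z).$$

If $\tilde x=e_1$, the fiber rotates $\tilde s$ about $n=(e_1+e_3)/\sqrt2$ by the angle $\sqrt2\lambda=\pi$. This maps $e_3$ to $e_1$, so $\tilde x=e_1$ is a solution. Its angular speed in the original frame is $\lambda/2$, which is Eq. (16).

As in Eq. (7), perturbations obey

$$\xi(t)=\lambda e_1\times\int_0^1\mathrm{Rot}(n,-\pi u)\,\xi(t-2u)\,du.$$

In the basis $(e_2,e_3)$ the kernel is

$$\lambda\begin{pmatrix}\sin(\pi u)/\sqrt2&-(1+\cos\pi u)/2\\ \cos\pi u&\sin(\pi u)/\sqrt2\end{pmatrix}.$$

Put $q=2p$ and $U=(1+e^{-q})/(q^2+\pi^2)$. The transforms of $\cos\pi u$ and $\sin\pi u$ on $[0,1]$ are $qU$ and $\pi U$. The characteristic function is

$$\Big(1-\frac{\pi^2U}2\Big)^2+\frac{\pi^2U}4\big(1-e^{-q}+q^2U\big)=1-\frac{\pi^2U}{2}=1-\int_0^1\frac\pi2\sin(\pi u)\,e^{-qu}du.$$

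The last kernel is a probability density. The only zero with $\mathrm{Re}\,q\ge0$ is therefore the simple zero $q=0$, which corresponds to the phase of the rotation. By Eq. (5), the additional multipliers of Eq. (4) are also stable. ∎

Equation (16) has the form and the prefactor of the speed law fitted in [1], with the speed of light in the fiber in place of its vacuum value. Here it is exact, but it concerns one periodic regime.

## VI. Cascade of Scramblers

As in [1], we now feed each scrambler with the re-amplified output of the preceding one. Backward light is removed between stages. We say that a signal has positive entropy if time translation has positive topological entropy on the set of its long-time limits, taken uniformly on bounded time intervals.

**Theorem 2.** *For every $e>0$ and every input SOP there is a finite cascade, with finite gains and nonzero losses, that has a nonempty open set of initial states on which the final output satisfies*

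$$\limsup_{T\to\infty}\left|\frac1T\int_0^T\varphi(x_{\rm out}(t))\,dt-\frac1{4\pi}\int_{S^2}\varphi\right|\le e \tag{17}$$

*for every 1-Lipschitz function $\varphi$. This open set contains solutions whose output has positive entropy. Two stages suffice if Eq. (17) is replaced by $\mathrm{DOP}\le e$.*

*Proof.* The first stage is chosen as in Theorem 1. Each of the $N$ later stages has $\mathcal R=I$ and $\lambda=\pi/\sqrt2$.

*Tracking a slow input.* For a variable input, Eq. (3) becomes $\Sigma(x_t)=s_{\rm in}(t)$, where $s_{\rm in}(t)$ is the SOP injected at time $t-1$. In Eq. (4), $s_0$ is replaced by $s_{\rm in}$ and the term $W\dot s_{\rm in}$ is added.

Let $\Gamma(s)$ be the circle of histories of the rotating wave with input $s$. By Proposition 2, there is a multiple $T_0$ of the period over which the ideal system with constant input halves small distances to $\Gamma(s)$. Rotational symmetry makes this uniform in $s$.

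Fix a small radius $r$. If $\varepsilon$, $\ell$ and $\sup|\dot s_{\rm in}|$ are small enough, continuous dependence shows that a distance at most $r$ from $\Gamma(s_{\rm in})$ becomes at most $3r/4$ after time $T_0$. The estimate can be iterated. On each successive interval of length $T_0$, the output stays within $O(r)$ of a rotating wave.

Let $\mathcal F\varphi(s)$ be the mean of $\varphi$ over the great circle orthogonal to $s$; this is the Funk transform. We have shown that the long-time averages of $\varphi(x)$ and $\mathcal F\varphi(s_{\rm in})$ differ by $O(r)$, uniformly over 1-Lipschitz $\varphi$.

*Choice of the stages.* The operator $\mathcal F$ increases neither the supremum norm nor the Lipschitz constant. It multiplies spherical harmonics of degree $l$ by the Legendre value $P_l(0)$, and $|P_l(0)|\le1/2$ for $l\ge1$. By polynomial approximation and compactness, $\mathcal F^N\varphi$ converges to the mean of $\varphi$, uniformly on the sphere and over 1-Lipschitz $\varphi$.

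Choose $N$ so that this error is below $e/2$. Then choose $r$ so that each stage contributes less than $e/(2N)$.

By Eq. (4), the speed of each stage is bounded in its own time unit. We can therefore make its output as slow as required for the next stage, by taking the next fiber sufficiently shorter. Applying the tracking estimate $N$ times gives Eq. (17). Since $\mathcal F$ annihilates linear functions, $N=1$ suffices for the DOP.

*Initial states and entropy.* Let the first stage follow the dense orbit of its attractor. Start the second stage on $\Gamma(s_{\rm in})$ at a time tending to $-\infty$, and extract a convergent subsequence. The limit tracks its input for all times, and it is physical by Eq. (5). Repeat this for each later stage.

By continuous dependence, all sufficiently close initial states satisfy the tracking conditions once the initial transients have passed. This gives the open set.

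For each stage, $x\mapsto(\Sigma(x_t))_{t}$ recovers the input from the output. This map is continuous and commutes with time translation. The attractor of the first stage is therefore a factor of the compact limit set of $x_{\rm out}$. It contains a horseshoe, and passing to a factor cannot increase topological entropy. Hence $x_{\rm out}$ has positive entropy. ∎

## Conclusions

We have proved that the propagation equations of the all-optical scrambler possess strange attractors, with finite gain and nonzero loss allowed. They occur near $2.4\,g_A$, below the chaos threshold reported in [1]. In the ideal limit, the setting-independent attraction threshold is $(2/\pi)g_A$. In a lossless fiber, one loop setting retains a stable state at every gain. Cascades combine positive entropy with an arbitrarily uniform coverage of the Poincaré sphere.

These results have two limits. First, the constants $g_0$ and $\ell_0$ are not quantified, so Theorem 1 does not certify a particular experimental fiber. Second, we have not proved that a *single* stage fills the sphere chaotically, as observed at high gain in [1]. In our cascade the entropy is supplied by the first stage, while the coverage comes from later stages of widely separated lengths.
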